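\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}{Question}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Non-positively curved knots in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed orientable surface of positive genus can be smoothly knotted in $S^4$, in infinitely many ways, so that:
\begin{enumerate}
\item The complement has a complete finite-volume Riemannian metric of bounded non-positive curvature;
\item The curvature is negative outside of at most four flat tori;
\item The knot group is hyperbolic relative to the boundary and to these tori;
\item The cyclic branched coverings of large degree are non-positively curved.
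\end{enumerate}
Along the way we build infinitely many links of surfaces in $S^4$ whose complement has a complete finite-volume metric of negative curvature. All these examples come from Martelli's description of the Ivan\v si\'c link.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to construct knotted surfaces in $S^4$ whose complements have a geometry close to that of a hyperbolic knot in $S^3$. Manifolds and maps are smooth, and $S^4$ always has its standard smooth structure.

\subsection*{Twist knots}
Our model is a familiar family of knots. If we perform a $1/n$ surgery on two of the Borromean rings we get $S^3$ back, and the third ring becomes a \emph{double twist knot}. Its complement is a long Dehn filling of a hyperbolic manifold when $n$ is large, and this is enough to give it a negatively curved metric.

Ivan\v si\'c \cite{I} discovered a link $L\subset S^4$ of five tori with hyperbolic complement, and Martelli \cite{M} made it explicit and showed that it behaves much like the Borromean rings. We will see that one can twist along four of its components simultaneously without changing $S^4$. We will also see that the genus of the fifth component can be increased at will, keeping the curvature negative.

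\subsection*{The knotted surfaces}
We define in Section \ref{knots:section} a closed connected orientable surface $K_{g,n}\subset S^4$ of genus $g$, for every $g\geq 0$ and every even $n>0$. We set $\tau=2$ if $g$ is even and $\tau=4$ if $g$ is odd. Here is our main result.

\begin{teo}\label{main:teo}
Fix $g\geq 1$. For all sufficiently large even $n$, the surface $K_{g,n}$ and its complement $N_{g,n}=S^4\setminus K_{g,n}$ satisfy the following:
\begin{enumerate}
\item $N_{g,n}$ has a complete finite-volume Riemannian metric with bounded non-positive sectional curvature, and in particular it is aspherical;
\item The curvature is negative on all planes, except those tangent to $\tau$ disjoint totally geodesic flat tori;
\item If $g=1$, the metric is hyperbolic outside of a compact neighbourhood of these tori, whose volume tends to zero as $n\to\infty$;
\item The cyclic coverings of $S^4$ of sufficiently large degree branched over $K_{g,n}$ have Riemannian metrics of non-positive curvature;
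\item The peripheral group $\pi_1(K_{g,n})\times\matZ$ and the groups $\matZ^2$ of the $\tau$ flat tori inject in $\pi_1(N_{g,n})$, which is hyperbolic relative to them;
\item As $n$ varies, the groups $\pi_1(N_{g,n})$ fall into infinitely many isomorphism classes.
\end{enumerate}
\end{teo}

Some comments on these points, and on previous work, are in order.

\subsubsection*{{\rm (1)} Non-positive curvature}
Hosokawa and Kawauchi asked in 1979 for an orientable surface of positive genus in $S^4$ with aspherical complement, and Martelli asked for a torus \cite[Question 2]{M}. Baykur \cite{B} has recently answered both questions by a topological construction. His torus groups contain $F_2\times\matZ$, so they do not satisfy (5), and his surfaces of higher genus are connected sums of tori. He also suggests that the branch tori in Szab\'o's quotients of fake quadrics \cite{Sz} may give more examples; see \cite{CLMM} for metrics on codimension two complements in products. We are not aware of an earlier proof that some knot complement in $S^4$ has a complete finite-volume metric of non-positive curvature.

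The hypothesis $g\geq 1$ is sharp. A knotted sphere with aspherical complement has group $\matZ$, see \cite{E}. Given a metric as in (1), the squared displacement of a generator would descend to a convex function, which is constant because the volume is finite \cite{BO}. The complement would then split isometrically as the product of a circle and a Hadamard manifold, and this has infinite volume.

\subsubsection*{{\rm (2, 3)} The flat tori}
Martelli also asks for a single torus in $S^4$ with \emph{hyperbolic} complement \cite[Problem 1]{M}. We do not solve that problem: our complements contain flat tori and are not hyperbolic. The manifolds $N_{1,n}$ do have a genuine hyperbolic cusp, and their metric is hyperbolic on an arbitrarily large fraction of their volume.

\subsubsection*{{\rm (5)} The knot group}
It follows that every subgroup $\matZ^2$ of the knot group is either peripheral or conjugate into one of the $\tau$ flat tori. So the complement is atoroidal with at most four exceptions, independently of the genus.

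\subsection*{Negatively curved links}
If we drill the flat tori, the curvature becomes negative everywhere.

\begin{teo}\label{link:teo}
For every $g\geq 1$ there is a link $L_g\subset S^4$, consisting of a surface of genus $g$ and of $\tau$ tori, whose complement $M_g$ has a complete finite-volume metric of bounded negative sectional curvature. The group $\pi_1(M_g)$ is hyperbolic relative to its peripheral subgroups.
\end{teo}

Here $L_1=L$. In contrast, only finitely many hyperbolic manifolds are complements of tori in $S^4$, because their volume is fixed by the Euler characteristic \cite{M}.

\subsection*{Further questions}
We would like to get rid of the flat tori.

\begin{quest}
Is there a connected surface in $S^4$ whose complement has a complete finite-volume metric of negative curvature?
\end{quest}

\begin{quest}
Which closed 4-manifolds contain a link of surfaces whose complement has such a metric?
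\end{quest}

\subsection*{Structure of the paper}
We build the links $L_g$ and the knots $K_{g,n}$ in Section \ref{knots:section}. The metrics are constructed in Section \ref{metrics:section}, where we prove Theorem \ref{main:teo}-(1, 2, 3, 4) and the first half of Theorem \ref{link:teo}. The statements on fundamental groups are proved in Section \ref{group:section}.

\section{The knots}\label{knots:section}
We find in $S^4$ an unknotted sphere that meets only one component of $L$, and four disjoint discs that compress the other components. We then branch along the sphere and use the discs to twist.

\subsection{The Ivan\v si\'c link}\label{link:subsection}
We use coordinates $x_0,\ldots,x_4$ on $S^4\subset\matR^5$, with indices in $\matZ/5\matZ$. Let $\Delta\subset S^4$ be the simplex where all coordinates are non-negative, with vertices $e_0,\ldots,e_4$. We need the following facts on the link $L=T_0\sqcup\cdots\sqcup T_4$ and on the finite-volume hyperbolic manifold $M=S^4\setminus L$. They are taken from \cite[Theorem 1-(2, 3, 5) and Sections 1.2, 2.1, 3.1]{M}.

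\begin{itemize}
\item[(a)] The torus $T_i$ is the orbit under all sign changes of a square in the facet $x_i=0$ of $\Delta$. This square separates the edge $[e_{i-1},e_{i+1}]$ from the edge $[e_{i-2},e_{i+2}]$.
\item[(b)] The sign changes and the affine permutations of the indices preserve $L$ and act isometrically on $M$.
\item[(c)] A cusp section at $T_i$ is tessellated into 32 cubes, one in each copy of $\Delta$. It is the Riemannian product of three circles: the meridian $\mu_i$, a circle that crosses the hyperplanes $x_{i\pm 2}=0$, and one that crosses the hyperplanes $x_{i\pm1}=0$.
\item[(d)] The group $\pi_1(M)$ is generated by meridians $a_0,\ldots,a_4$, and the three circles in (c) represent
$$a_i,\qquad [a_{i+2},a_{i-2}],\qquad [a_{i+1}^{-1},a_{i-1}^{-1}].$$
A complete set of relations says that, for each $i$, the first of these elements commutes with the other two.
\end{itemize}

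For $j\neq 0$ the two pairs $\{j\pm1\}$ and $\{j\pm 2\}$ are $\{0,2j\}$ and $\{3j,4j\}$, in some order. We call $\lambda_j$ and $\lambda_j'$ the circles in (c) that correspond to $\{0,2j\}$ and $\{3j,4j\}$, respectively.

\subsection{An axis}
Let $\rho$ be the involution that exchanges $x_i$ and $x_{-i}$ for all $i$. It is the rotation of angle $\pi$ around the great sphere
$$U=\{x_1=x_4,\ x_2=x_3\}.$$
It exchanges $T_j$ and $T_{-j}$, so $U$ is disjoint from $T_1,\ldots,T_4$.

Consider the cube of the cusp section at $T_0$ that lies in $\Delta$. The involution $\rho$ preserves this cube and its orientation, and exchanges the two faces in each pair of opposite faces parallel to the meridian. Hence $\rho$ acts on the cusp section $T_0\times S^1$ as $(-1,\mathrm{id})$, and $U$ meets $T_0$ transversely in four points. The four-punctured sphere $V=U\setminus L$ is the fixed set of an isometry, so it is totally geodesic in $M$.

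\subsection{Four discs}
Pick $j\neq 0$. The face $x_j=x_{3j}=0$ of $\Delta$ is the triangle with vertices $e_0,e_{2j},e_{4j}$. By (a), the torus $T_j$ meets it in an arc that cuts off the vertex $e_{4j}$. We mirror the corner so obtained along $x_0=0$ and $x_{2j}=0$, and get a disc $D_j$ centered at $e_{4j}$ with $D_j\cap T_j=\partial D_j$. It meets the cusp section at $T_j$ in a copy of $\lambda_j$. We note that
\begin{equation}\label{disc:eqn}
x_j=x_{3j}=0,\qquad x_{4j}>0\qquad\text{on }D_j.
\end{equation}

\begin{prop}\label{discs:prop}
The four sets $T_j\cup D_j$ are disjoint from each other and from $U$.
\end{prop}
\begin{proof}
The coordinate $x_{4j}$ vanishes on $T_{4j}$, $D_{4j}$, and $D_{3j}$, so by \eqref{disc:eqn} these do not meet $D_j$. Replacing $j$ with $2j$ we also get $D_{2j}\cap D_j=\emptyset$. On $U$ we have $x_j=x_{4j}$, hence $U\cap D_j=\emptyset$.

The torus $T_{2j}$ could meet the triangle only in the edge $[e_0,e_{4j}]$, but its square is disjoint from that edge by (a). Finally, $T_{3j}$ meets the triangle in an arc that cuts off $e_0$. This arc has an endpoint in $[e_0,e_{2j}]$ and is disjoint from $T_j$, so it does not enter the corner at $e_{4j}$.
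\end{proof}

The discs do intersect $T_0$. This is the reason why the twisting will knot $T_0$.

\subsection{The links $L_g$}
We write $\matR^5=\matR^3\times\matC$ with $\rho(v,\zeta)=(v,-\zeta)$. The quotient $S^4/\rho$ is a 4-sphere where the image of $U$ is unknotted. Therefore the cyclic covering of $S^4/\rho$ of degree $g+1$ branched over this image is again $S^4$.

We define $L_g\subset S^4$ as the preimage of $L/\rho$, and set $M_g=S^4\setminus L_g$. In particular $L_0=L/\rho$ and $L_1=L$.

\begin{prop}\label{components:prop}
The link $L_g$ consists of a surface $\Sigma_g$ of genus $g$ and of $\tau$ tori.
\end{prop}
\begin{proof}
The quotient $T_0/\rho$ is a sphere that meets the branch locus in four points. Its preimage $\Sigma_g$ is totally ramified over these points. Hence it is connected and has
$$\chi(\Sigma_g)=2(g+1)-4g=2-2g.$$

The other components of $L$ project to two tori. The curves $\mu_j$ and $\lambda_j$ bound discs disjoint from $U$. The curve $\lambda_j'$ is parallel to a circle that encloses $e_0$ in the sphere $x_j=x_{2j}=0$. On that circle the coordinates $(x_j-x_{4j},\,x_{2j}-x_{3j})$ normal to $U$ equal $(-x_{4j},-x_{3j})$, so $\lambda_j'$ links $U$ once. Its image in $S^4/\rho$ links the branch locus twice. Therefore each of the two tori is covered by $\gcd(2,g+1)$ tori.
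\end{proof}

The manifold $M_g$ inherits from $M$ a hyperbolic cone structure, with cone angle $(g+1)\pi$ along a copy of $V$. It has $\tau$ ordinary cusps with 3-torus sections, that we call \emph{toric}. It has one further \emph{main} cusp, whose section is the metric product $\Sigma_g\times S^1$, where $\Sigma_g$ is flat with four cone points of angle $(g+1)\pi$.

We orient $\mu_j,\lambda_j$ arbitrarily for $j=1,2$, and transport these orientations via $\rho$ to $j=4,3$. These curves descend to $M_0$ and lift to curves $\mu,\lambda$ in each toric cusp of $M_g$.

\subsection{Twisting}
The next lemma is a form of the known relation between torus surgeries and Gluck twists, see Iwase \cite{Iw}. Let $T$ be a torus with trivial normal bundle in a 4-manifold, and $E$ be its exterior. We write $\partial E=F\times S^1$, where $F$ is a torus containing the meridian $\mu$, and we call $\lambda$ the factor $S^1$.

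\begin{lemma}\label{twist:lemma}
Suppose that, for some disc $B\subset F$, the inclusion $B\times S^1\subset\partial E$ extends to an embedding $B\times D^2\subset E$ that meets $\partial E$ only there. For every even $n$ there is a self-diffeomorphism of $E$, supported near $\partial E\cup(B\times D^2)$, that sends $\mu$ to $\mu+n\lambda$.
\end{lemma}
\begin{proof}
We split the unit disc $D^2\subset\matC$ into a smaller concentric disc $D'$ and an annulus $A$. We identify a collar of $\partial E$ with $F\times A$, compatibly with $B\times D^2$, and set
$$Z=(F\times A)\cup(B\times D^2).$$
This is a subset of both $E$ and $F\times D^2$. Its frontier in $E$ is $Y=\partial(P\times D')$, where $P=F\setminus\mathrm{int}(B)$.

Pick a simple closed curve $\gamma\subset F$ that intersects $\mu$ once and crosses $B$ in one arc. Pick $h\colon F\to S^1$ that equals 1 outside of a thin annulus $\gamma\times[-1,1]$, and on the annulus depends only on the second coordinate and has degree $n$ along $\mu$. The map
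$$\Phi(x,z)=(x,h(x)z)$$
is a self-diffeomorphism of $Z$ that sends $\mu$ to $\mu+n\lambda$.

Since $\gamma\cap P$ is an arc, $S=\partial((\gamma\cap P)\times D')$ is a 2-sphere in $Y$. The restriction $\Phi|_Y$ is supported in $S\times[-1,1]$, where it rotates the spheres around a fixed axis, making $n$ full turns overall. As $n$ is even and $\pi_1(\mathrm{SO}(3))=\matZ/2\matZ$, after smoothing corners $\Phi|_Y$ is isotopic to the identity. We use the isotopy to extend $\Phi$ over an outer collar of $Y$, and then extend it by the identity.
\end{proof}

\begin{prop}\label{sphere:prop}
If $n$ is even, the Dehn surgery on $S^4$ along the $\tau$ tori of $L_g$ other than $\Sigma_g$, with slopes $\mu+n\lambda$, produces a manifold diffeomorphic to $S^4$.
\end{prop}
\begin{proof}
By Proposition \ref{discs:prop} the discs $D_j$ descend to two disjoint discs in $S^4/\rho$ that avoid the branch locus. These lift to the branched covering. We choose one lift attached to each of the $\tau$ tori, and get $\tau$ disjoint sets, each made of a torus and a disc.

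The normal bundle of $D_j$ is trivialised by the normals to the hypersurfaces $x_j=0$ and $x_{3j}=0$. These are totally geodesic in $M$ by (b), so they cut the flat cusp section along linear tori. Hence the induced framing of $\lambda_j$ is the constant one, and the same holds for the lifts. This is the hypothesis of Lemma \ref{twist:lemma}.

We apply the lemma to all the $\tau$ tori, with disjoint supports, and disregarding $\Sigma_g$. We obtain a self-diffeomorphism of their exterior that sends each meridian to the prescribed slope. A Dehn filling depends only on its slope, so the surgered manifold is $S^4$.
\end{proof}

We can now define $K_{g,n}\subset S^4$ as the image of $\Sigma_g$ along this diffeomorphism. Its complement $N_{g,n}$ is obtained from $M_g$ by filling the toric cusps along the slopes $\mu+n\lambda$. By our choice of orientations, $\rho$ extends to $N_{1,n}$ with fixed set $V$ and quotient $N_{0,n}$, and we have a cyclic branched covering $N_{g,n}\to N_{0,n}$ of degree $g+1$.

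\section{The metrics}\label{metrics:section}
We suppose $g\geq 1$. We first smoothen the cone structure on $M_g$, and then fill the toric cusps.

\subsection{Smoothing the cone singularity}
Gromov and Thurston \cite{GT} showed how to smoothen cone angles larger than $2\pi$ along a closed submanifold. Our singular surface $V$ is not compact and has no collar of uniform width, so their construction needs to be adapted.

\begin{prop}\label{smooth:prop}
The manifold $M_g$ has a complete finite-volume Riemannian metric with curvature $\leq-1/2$, that coincides with the hyperbolic one on the toric cusps. On a neighbourhood of the main end it has the form
\begin{equation}\label{cusp:eqn}
dr^2+e^{-2r}\big(h_\Sigma+d\theta^2\big)
\end{equation}
for some smooth metric $h_\Sigma$ of non-positive curvature on $\Sigma_g$.
\end{prop}
\begin{proof}
If $g=1$ we take the hyperbolic metric. Otherwise the cone angle is $2\pi c$ with $c=(g+1)/2>1$. Let $h_V$ be the hyperbolic metric on $V$, and equip $Q=V\times\matR$ with the hyperbolic metric $h_Q=\cosh^2s\,h_V+ds^2$. Near $V$ the cone metric is
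$$h_0=h_Q+c^2y^2d\phi^2,\qquad y=\sinh s,\quad s\geq 0.$$
Here $\phi\in\matR/2\pi\matZ$ is locally defined up to an additive constant. We have $\Hess y=y\,h_Q$.

We start by choosing a collar. Deep in the main cusp we use half-space coordinates
$$h_Q=z^{-2}(dz^2+d\theta^2+du^2),$$
where $V=\{u=0\}$ and $y=u/z$. On the cusps of $V$ the function $1/z$ has Hessian $h_V/z$. Let $\psi$ be a smooth, concave, non-decreasing function with $\psi(t)=t$ near $0$, that is constant beyond some small value of $t$. The function $w_0=\psi(1/z)$ extends as a positive constant to the rest of $V$. Since $\psi''\leq 0$ and $t\psi'\leq\psi$, we get $\Hess w_0\leq w_0h_V$. We set $w=w_0\cosh s$ on $Q$, and find
\begin{equation}\label{w:eqn}
\Hess w-w\,h_Q=\cosh s\,(\Hess w_0-w_0h_V)\leq 0.
\end{equation}
Deep in the cusps we have $w=1/z$ and hence $y/w=u$. We therefore set $u=y/w$ everywhere. If $u_0>0$ is small, the region $u\leq 3u_0$ is an embedded neighbourhood of $V$ in $M_g$: this is clear in the cusp, where $u$ is the Euclidean distance from the singular lines, and what remains of $V$ is compact.

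We now define a new metric on this region. For small $\varepsilon>0$ there is a smooth convex function $\varphi$ with
$$\varphi(u)=u\ \text{ near }0,\qquad \varphi(u)=c(u-\varepsilon)\ \text{ for }u\geq u_0.$$
We set
$$f=w\,\varphi(u),\qquad h_\varepsilon=h_Q+f^2d\phi^2.$$
Near $V$ we have $f=y$, so $h_\varepsilon$ is smooth and hyperbolic there. Differentiating $f=w\varphi(y/w)$ twice gives
$$\Hess f=\varphi'\Hess y+(\varphi-u\varphi')\Hess w+w\varphi''du^2.$$
By convexity $\varphi''\geq0$ and $\varphi-u\varphi'\leq 0$. Hence \eqref{w:eqn} implies that
$$\Hess f\geq\big(\varphi'y+(\varphi-u\varphi')w\big)h_Q=f\,h_Q.$$
The curvature operator of the warped product $h_\varepsilon$ splits into two blocks \cite{BO}. It is $-1$ on $\Lambda^2TQ$ and $-f^{-1}\Hess f$ on $TQ\wedge\partial_\phi$. Therefore $h_\varepsilon$ has curvature $\leq-1$.

It remains to glue $h_\varepsilon$ to $h_0$. Choose a vector field $X$ on $Q$ with $du(X)=1$ that equals $\partial_u$ deep in the cusps. Let $\Psi_\varepsilon$ be its flow at time $\varepsilon$, lifted so as to preserve $\phi$. On the shell $u_0\leq u\leq 2u_0$ we get
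$$\Psi_\varepsilon^*h_\varepsilon=\Psi_\varepsilon^*h_Q+c^2(w\circ\Psi_\varepsilon)^2u^2d\phi^2.$$
Deep in the cusps $\Psi_\varepsilon$ is a horizontal translation, which preserves $h_Q$ and $w$. So this metric \emph{equals} $h_0$ outside of a compact subset of the shell that does not depend on $\varepsilon$. On that compact set it converges smoothly to $h_0$ as $\varepsilon\to0$.

We remove $\{u<u_0\}$ from $M_g$, attach $\{u\leq 2u_0+\varepsilon\}$ along the shell via $\Psi_\varepsilon$, and interpolate between the two metrics with a fixed cutoff function of $u$. The diffeomorphism type is unaffected, and the curvature is $\leq-1/2$ if $\varepsilon$ is small.

Deep in the main cusp, we have just replaced a disc around each cone point of $\Sigma_g$ with a disc having metric $du^2+\varphi(u)^2d\phi^2$ and curvature $-\varphi''/\varphi\leq 0$. This gives \eqref{cusp:eqn}. The form of the ends shows that the metric is complete and has finite volume.
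\end{proof}

\subsection{Bounded curvature}\label{bounded:subsection}
When $g\geq 2$ the curvature of \eqref{cusp:eqn} is not bounded from below. We fix this as in Fujiwara \cite{F}, by not letting $\Sigma_g$ shrink to a point. We use the metric
$$dr^2+a(r)^2h_\Sigma+e^{-2r}d\theta^2,\qquad a(r)=e^{-r}+\delta\chi(r),$$
where $\chi$ goes from 0 to 1 in a compact interval, and $\delta>0$ is so small that $a'<0<a''$. The curvature operator is diagonal, with entries
$$-1,\qquad-\frac{a''}{a},\qquad\frac{a'}{a},\qquad\frac{K_\Sigma-(a')^2}{a^2},$$
where $K_\Sigma\leq0$ is the curvature of $h_\Sigma$. They are all negative and bounded. The metric is still complete, and the volume is finite thanks to the factor $e^{-r}$ on the circle. This proves the first half of Theorem \ref{link:teo}. When $g=1$ we leave the hyperbolic cusp as it is.

\subsection{Dehn filling}
We use the $2\pi$ theorem of Gromov and Thurston \cite{BH}, in its higher-dimensional form \cite{Sch,A}. Ratcliffe and Tschantz \cite{RT} applied it to all five cusps of $M$ to construct aspherical homology spheres. We recall the argument, since we need to know where the curvature vanishes.

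Let $C$ be a closed 3-manifold with a free isometric circle action whose orbits have length $\ell$. Suppose that $C$ is locally the Riemannian product of an orbit and of a surface $(S,h_S)$ with curvature $K_S\leq 0$.

\begin{lemma}\label{fill:lemma}
If $\ell>2\pi$, the cusp $dr^2+e^{-2r}h_C$, $r\geq 0$, can be replaced by the disc bundle that fills the orbits, with a metric of non-positive curvature that matches the original one along the boundary. The zero section is totally geodesic and locally homothetic to $S$, and all the planes that are not tangent to it have negative curvature.
\end{lemma}
\begin{proof}
Fix $1<t_0<\ell/2\pi$. These inequalities allow us to find functions $p,q$ on $[0,t_0]$, with positive first and second derivatives on $(0,t_0]$, such that
$$(p,q)=\big(\sinh t,\tfrac12\cosh t\big)\ \text{ near }0,\qquad (p,q)=\big(\tfrac{\ell}{2\pi}e^{t-t_0},e^{t-t_0}\big)\ \text{ near }t_0.$$
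We take the metric $dt^2+p^2d\phi^2+q^2h_S$, where $\phi\in\matR/2\pi\matZ$ parametrises the orbits. Its curvature operator is diagonal, with entries
$$-\frac{p''}{p},\qquad-\frac{q''}{q},\qquad-\frac{p'q'}{pq},\qquad\frac{K_S-(q')^2}{q^2}.$$
The first three are negative everywhere, also in the limit $t=0$. The last one corresponds to the plane tangent to $S$, and is negative for $t>0$.
\end{proof}

We fix disjoint sections of the toric cusps of $M_g$. If $n$ is large, all the slopes $\mu+n\lambda$ are longer than $2\pi$. We apply the lemma to the circle actions generated by these slopes. Here $S$ is flat, so the zero sections are flat tori. We get a metric on $N_{g,n}$ as required by Theorem \ref{main:teo}-(1, 2).

If $g=1$ we use the sections on which the slopes have length 7, and the same functions $p,q$ for all $n$. The volume of each filling is a fixed multiple of the volume of its boundary section, which tends to zero as $n\to\infty$. The metric is hyperbolic elsewhere, whence (3).

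To prove (4), we equip $N_{g,n}$ with the metric whose end is \eqref{cusp:eqn}, omitting the modification of Section \ref{bounded:subsection}. We fix a section of this end and pass to the cyclic covering of degree $m$. The section lifts to a local product whose meridians are $m$ times longer. For large $m$ the lemma applies, and the filled manifold is the cyclic branched covering of $S^4$ over $K_{g,n}$.

\section{The fundamental group}\label{group:section}
We conclude here the proofs of Theorems \ref{main:teo} and \ref{link:teo}.

\subsection{Relative hyperbolicity}
We assign to $M_g$ the metric of Proposition \ref{smooth:prop}. Its universal cover is proper and Gromov hyperbolic. The cusps are locally convex, so they are $\pi_1$-injective, and they lift to disjoint horoballs. The group $\pi_1(M_g)$ acts cocompactly on the complement of these horoballs. Hence it is hyperbolic relative to the cusp subgroups: this is Gromov's definition, see \cite{H}. The proof of Theorem \ref{link:teo} is now finished.

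We then use the following theorem of Osin \cite{O}, see also Groves -- Manning \cite{GM}. If $G$ is hyperbolic relative to $P_1,\ldots,P_k$, there is a finite set $\mathcal F\subset G\setminus\{1\}$ with this property: for all normal subgroups $R_i\lhd P_i$ that avoid $\mathcal F$, the groups $P_i/R_i$ inject in $G/\langle\!\langle R_1,\ldots,R_k\rangle\!\rangle$, and this quotient is hyperbolic relative to them.

We take $R_i=\langle\mu+n\lambda\rangle$ at the toric cusps, and the trivial subgroup at the main cusp. These avoid $\mathcal F$ when $n$ is large, and the quotient is $\pi_1(N_{g,n})$. This gives Theorem \ref{main:teo}-(5).

\subsection{Dihedral quotients}
Let $K\subset S^4$ be a connected orientable surface, and $\mathcal A$ be the first homology of the infinite cyclic covering of its complement. It is a finitely generated module over $\matZ[t^{\pm1}]$, on which $t-1$ acts surjectively. So the abelian group
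$$A(K)=\mathcal A/(t+1)\mathcal A$$
is finitely generated and 2-divisible, that is finite of odd order. It depends only on the knot group. The knot group has a characteristic quotient $A(K)\rtimes\matZ/2\matZ$, where meridians act on $A(K)$ as $-1$. Every surjection onto a dihedral group of order $2d$, with $d$ odd, factors through this quotient and forces $d$ to divide $|A(K)|$.

The following implies Theorem \ref{main:teo}-(6).

\begin{prop}
We have $|A(K_{g,n})|\geq 4n^2-1$ for all $g\geq 0$ and all even $n>0$.
\end{prop}
\begin{proof}
We first consider $G=\pi_1(N_{1,n})$ and $A=A(K_{1,n})$. A presentation of $G$ is obtained by adding the relations $a_j=\lambda_j^{\pm n}$, for $j\neq0$, to the one in Section \ref{link:subsection}-(d). Each $\lambda_j$ is a commutator of $a_0^{\pm1}$ and $a_{2j}^{\pm1}$. Hence $a_j$ maps to an element $y_j\in A$ when $j\neq 0$, while $a_0$ is a meridian of the knot.

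The ten relations in (d) impose no condition on the $y_j$. Indeed, those with $i\neq 0$ say that two elements of $A$ commute, and in those with $i=0$ the inner commutator is already trivial. Therefore $A$ is the abelian group with generators $y_1,\ldots,y_4$ and relations
$$y_j=\pm2n\,y_{2j}.$$
It is cyclic of order $16n^4\pm1$, generated by $y_4$, and $y_1=\pm4n^2y_4$.

We put the base point in $V$, so that $\rho$ acts as an involution on $G$ and on $A$. It sends $a_4$ to a conjugate of $a_1^{\pm1}$, hence it acts on $A$ as multiplication by $\pm4n^2$. Since $\rho^2=1$, the order of $A$ must be
$$16n^4-1=(4n^2-1)(4n^2+1).$$
So $A/(\rho-1)A$ is cyclic of order $d=4n^2\pm1$. Moreover $\rho$ fixes a meridian of the knot, namely a loop in $V$ around a puncture. We deduce that there is a $\rho$-invariant surjection from $G$ onto the dihedral group of order $2d$.

The orbifold $N_{1,n}/\rho$ has fundamental group $G\rtimes\langle\rho\rangle$ and connected singular locus. Therefore $\pi_1(N_{0,n})$ is obtained by killing $\rho$, and the surjection descends to it. Finally, the branched covering $N_{g,n}\to N_{0,n}$ is totally ramified along $V$, hence it is surjective on fundamental groups. Thus $\pi_1(N_{g,n})$ surjects onto the same dihedral group, and $d$ divides $|A(K_{g,n})|$.
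\end{proof}

\end{document}
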